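\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}[theorem]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\vep}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\tr}{\mathrm t}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\Ball}{Ball}
\DeclareMathOperator{\gr}{Gr}
\DeclareMathOperator{\im}{Im}

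\begin{document}

\title[Polynomial Ramsey bounds over $\R$, $\C$]{Polynomial bounds for the Ramsey factorization of matrices and Grassmannians over $\R$, $\C$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Ramsey factorization theorems for Lipschitz colorings of real and complex matrices and Grassmannians hold in polynomial dimension, for every $p$-norm. For $n\times k$-matrices we find the order of the exponent. To factor a coloring up to $\vep$ on a copy of $\ell_p^m$, with $m$ large, one needs $n=m^{\Theta(k/\vep)}$ if $p=\infty$, and $n=m^{\Theta(1/\vep)}$ if $p\neq2,\infty$. In the case of the sup norm, a shattering inequality takes the place of the Dual Ramsey Theorem.
\end{abstract}

\maketitle

\section*{Introduction}

The Graham--Leeb--Rothschild Theorem says that a finite coloring of a large Grassmannian over a finite field is constant on the Grassmannian of some $m$-dimensional subspace. Barto\v sov\'a, Lopez-Abad, Lupini and Mbombo \cite{BLLM} found metric counterparts over $\F=\R,\C$. Let $1\le p\le\infty$, $p\neq4,6,8,\dots$, and let $n$ be large. They proved that every $1$-Lipschitz map from the $k$-dimensional subspaces of $\ell_p^n$ to a given compact metric space is, on some isometric copy of $\ell_p^m$, within $\vep$ of a $1$-Lipschitz function of the isometry type of the subspace. They also proved analogous theorems for full rank matrices and for square matrices of rank $k$. Their proofs use extreme amenability and an ultrafilter, and do not estimate $n$.

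Behind these theorems lies the approximate Ramsey property of the spaces $\ell_p^n$. For $p=\infty$ it was derived in \cite{BLLM2} from the Dual Ramsey Theorem, whose known bounds are primitive recursive but exceed every tower of fixed height \cite{Sh}. Even for $k=1$, where one colors the unit sphere of $\ell_\infty^n$, the earlier estimates that we know come from Ramsey-type theorems. Ojeda-Aristizabal \cite{Oj} extracted a tower-type bound for the positive sphere from an argument of Odell, Rosenthal and Schlumprecht \cite{ORS}, and Tyros \cite{Ty} gave primitive recursive bounds for the finite form of Gowers' $c_0$ theorem. Those two results produce successive blocks, which is more than an isometric copy of $\ell_\infty^m$. For $p<\infty$ the approximate Ramsey property follows from concentration of measure \cite{GM,GP,FLMT}, and for $k=1$ and equivalent norms, power-type estimates go back to Amir and Milman \cite{AM} and Gowers \cite{Go}.

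We show that all three factorization theorems of \cite{BLLM} hold with $n$ polynomial in $m$. For $n\times k$-matrices, fixed $k$ and $\vep$, and large $m$, the least dimension that works is
\[
n=m^{\Theta(k/\vep)}\quad(p=\infty),\qquad\qquad n=m^{\Theta(1/\vep)}\quad(p\neq2,\infty),
\]
with absolute constants in the exponents. In the classical case $p=2$ the growth is linear. The upper bounds include $p=4,6,8,\dots$, where a finer factor is needed. In particular, a $1$-Lipschitz function on the sphere of $\ell_\infty^n$ is $\vep$-constant on the sphere of the span of $n^{\vep/C}$ disjointly supported vectors, and the order of this exponent is optimal.

The main novelty is the case $p=\infty$. Product measures do not concentrate for the sup metric (see \cite{Au}), so one cannot take a union bound over a net of matrices. We choose a random embedding whose rows have geometrically distributed heights, and treat the matrices simultaneously by a shattering inequality. The induction proving it is modeled on Pajor's proof of the Sauer--Shelah lemma \cite{Pa} and on the tensorization of isoperimetric inequalities for the sup metric \cite{Bo,BH}. For $p<\infty$ we follow a known scheme, which combines Maurey's concentration inequality \cite{Ma} with spreading vectors \cite{ORS,MR,FLMT}. Our contribution there is a spreading vector of the optimal order of length and its use for all $k$.

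Section 1 contains the combinatorial part of the argument. In Section 2 we define the factors and state the main results, Theorems \ref{main} and \ref{factor}, which are proved in Section 3. In an appendix we compute the factors and compare them with those of \cite{BLLM}.

\section{Shattering in products of finite sets}

We write $[n]=\{1,\dots,n\}$, and $x^+$, $x^-$ for the positive and negative parts of a real number $x$.

\subsection{A product inequality}
Let $(\Sigma,\mu)$ and $(\Omega,\PP)$ be finite probability spaces, and let $o\in\Sigma$. Suppose that to each $\omega\in\Omega$ we have assigned a non-empty family $\mathcal I(\omega)$ of subsets of $\Sigma$. Given $F\subseteq\Sigma^n$, let $W(F)$ be the set of all $(\omega_j)_j\in\Omega^n$ such that $F$ meets \emph{every} box $I_1\times\dots\times I_n$ with $I_j\in\mathcal I(\omega_j)$.

\begin{lemma}\label{product}
Let $0<\theta\le1$, and suppose that for every $S\subseteq\Sigma$,
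\[
\PP(W(S))\ge
\begin{cases}
1-\theta\mu(\Sigma\setminus S)&\text{if }o\in S,\\
\theta^{-1}\mu(S)&\text{if }o\notin S.
\end{cases}
\]
Then $\PP^n(W(F))\ge1-\theta$ for every $n$ and every $F\subseteq\Sigma^n$ with $\mu^n(F)\ge1/2$.
\end{lemma}

\begin{proof}
Set $M=2/(1+\theta)$, and let $\psi$ be the increasing bijection of $[0,1]$ with slope $M$ on $[0,1/2]$ and slope $\theta M$ on $[1/2,1]$. Since $\psi(1/2)\ge1-\theta$, it suffices to prove $\PP^n(W(F))\ge\psi(\mu^n(F))$ for all $F$. We use induction on $n$, the case $n=0$ being trivial.

For $s\in\Sigma$ let $F_s=\{y:(s,y)\in F\}$, $W_s=W(F_s)$ and $w_s=\PP^{n-1}(W_s)$. By the inductive hypothesis, $b_s:=\psi^{-1}(w_s)\ge\mu^{n-1}(F_s)$. For $\omega'\in\Omega^{n-1}$ let $S(\omega')=\{s:\omega'\in W_s\}$. If $\omega_1\in W(S(\omega'))$, then $(\omega_1,\omega')\in W(F)$: given a box, pick $s\in I_1\cap S(\omega')$ and use that $F_s$ meets $I_2\times\dots\times I_n$. We apply the hypothesis to $S(\omega')$ and average over $\omega'$, obtaining
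\begin{align*}
\PP^n(W(F))&\ge w_o+\sum_s\mu(s)\big(\theta^{-1}\PP^{n-1}(W_s\setminus W_o)-\theta\,\PP^{n-1}(W_o\setminus W_s)\big)\\
&\ge w_o+\sum_s\mu(s)\big(\theta^{-1}(w_s-w_o)^+-\theta(w_s-w_o)^-\big).
\end{align*}
The second inequality holds because the two probabilities differ by $w_s-w_o$, and $\theta^{-1}\ge\theta$. Set $U=\sum_s\mu(s)(b_s-b_o)^+$ and $V=\sum_s\mu(s)(b_s-b_o)^-$. Using twice that the slopes of $\psi$ lie in $[\theta M,M]$, we get
\[
\PP^n(W(F))\ge\psi(b_o)+MU-\theta MV\ge\psi(b_o+U-V)=\psi\Big(\sum_s\mu(s)b_s\Big)\ge\psi(\mu^n(F)).\qedhere
\]
\end{proof}

\subsection{Random partial functions}
Let $\Gamma$ be a non-empty finite set, and let $0<\beta\le1/\#\Gamma$. A \emph{$\beta$-random} partial function $\xi$ from $[n]$ to $\Gamma$ has independent coordinates; each $\xi(j)$ takes each value in $\Gamma$ with probability $\beta$, and is undefined with the remaining probability. The proof of the next lemma is McDiarmid's coupling argument \cite{Mc}.

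\begin{lemma}\label{boost}
Let $\mathcal F$ be a family of partial functions from $[n]$ to $\Gamma$, closed under extensions, that contains a $\beta$-random function with probability at least $1/2$. If $J\ge1$ is an integer with $J\beta\le1/\#\Gamma$, then $\mathcal F$ contains a $J\beta$-random function with probability at least $1-2^{-J}$.
\end{lemma}

\begin{proof}
For independent random sets $Z_j\subseteq\Gamma$, consider the event that some $\xi\in\mathcal F$ satisfies $\xi(j)\in Z_j$ throughout its domain. If $Z_j$ is the set of values at $j$ of $J$ independent $\beta$-random functions, this event has probability at least $1-2^{-J}$. Given all the sets but $Z_j$, the event is either certain or of the form $Z_j\cap S\neq\emptyset$. Now replace the sets $Z_j$, one at a time, by the set of values at $j$ of a single $J\beta$-random function. The probability of meeting $S$ changes from $1-(1-\beta\#S)^J$ to $J\beta\#S$, so it does not decrease.
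\end{proof}

\subsection{Words with levels}\label{levels}
Fix integers $L,N,J\ge1$ and reals $0<\theta\le1$, $0<\beta\le1/(JN)$, and set $q=\theta\beta/(4N)$. Given $\Gamma$ with $1\le\#\Gamma\le N$, let $\Sigma=\{o\}\cup([L]\times\Gamma)$, with the convention that $(0,s)=o$ for every $s\in\Gamma$. Let $\mu_\Gamma$ be the probability on $\Sigma$ with $\mu_\Gamma(t,s)=q^t$ for $t\ge1$. It exists because these masses add up to at most $2Nq\le1$. Let $\ell=(\ell_j)_{j\le n}$ be independent random \emph{levels} in $\{0,\dots,L\}$, with $\PP(\ell_j\ge t)=q^t$ for $0\le t\le L$.

\begin{definition}
Let $\xi$ be a partial function from $[n]$ to $\Gamma$. The pair $(\ell,\xi)$ \emph{captures} $F\subseteq\Sigma^n$ when for every $(s_j)_j\in\Gamma^n$ extending $\xi$ there is a word $((t_j,s_j))_j\in F$ with $|t_j-\ell_j|\le1$ for all $j$.
\end{definition}

\begin{proposition}\label{capture}
Suppose that $\mu_\Gamma^n(F)\ge1/2$. Then, with probability at least $1-2\theta$, the sequence $\ell$ has the following property: for a $J\beta$-random $\xi$, the pair $(\ell,\xi)$ captures $F$ with probability at least $1-2^{-J}$.
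\end{proposition}

\begin{proof}
First let $\xi$ be $\beta$-random and independent of $\ell$. Set $\omega_j=(\ell_j,\xi(j))$. Let $\mathcal I(\omega_j)$ consist of the sets $\{(t,s)\in\Sigma:|t-\ell_j|\le1\}$, where $s=\xi(j)$ if this is defined, and $s$ ranges over $\Gamma$ otherwise. Then $W(F)$ is the event that $(\ell,\xi)$ captures $F$. We check the hypothesis of Lemma \ref{product} for $\emptyset\neq S\neq\Sigma$, the other two cases being trivial.

Suppose that $o\in S$, and let $t\ge1$ be the least level of a point outside $S$. If $\ell_1\le t$, then $\omega_1\in W(S)$, because all points of level $(\ell_1-1)^+$ belong to $S$. Hence $1-\PP(W(S))\le q^{t+1}\le\theta\mu_\Gamma(\Sigma\setminus S)$.

Suppose that $o\notin S$, and let $(t,s)\in S$ have least level. If $\ell_1=t-1$ and $\xi(1)=s$, then $\omega_1\in W(S)$. Hence $\PP(W(S))\ge q^{t-1}\beta/2=2Nq^t/\theta\ge\mu_\Gamma(S)/\theta$.

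So $(\ell,\xi)$ captures $F$ with probability at least $1-\theta$. By Markov's inequality, outside a set of $\ell$'s of probability at most $2\theta$, the conditional probability of capturing is at least $1/2$. For each such $\ell$ apply Lemma \ref{boost} to the family of those $\xi$ for which $(\ell,\xi)$ captures $F$.
\end{proof}

\section{Matrices and Grassmannians over $\R$, $\C$}

Fix $\F=\R$ or $\C$, and $1\le p\le\infty$. The letter $C$ stands for absolute constants, and $(e_i)_i$ is the unit basis. Let $\Emb(m,n)$ be the set of linear isometric embeddings of $\ell_p^m$ into $\ell_p^n$. For a finite dimensional normed space $X$, let $\Con(X,n)$ be the set of linear contractions $X\to\ell_p^n$, with the operator norm. We regard such an operator $A$ as a matrix with rows $a_i\in X^*$. The following facts are standard.
\begin{enumerate}[(F1)]
\item A matrix whose columns are disjointly supported unit vectors is an isometric embedding, and the converse holds if $p\neq2,\infty$. If $p=\infty$, then $S\in\Emb(m,n)$ exactly when the rows of $S$ lie in $\Ball(\ell_1^m)$ and include a unimodular multiple of each $e_i$.
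\item If $\dim X\le k$ and $0<\de\le1$, the ball and the sphere of $X$ have $\de$-nets with at most $(3/\de)^{2k}$ points.
\item If $\dim X\le k$, then $\|A\|\le\big\|(\|a_i\|)_i\big\|_p\le k\|A\|$ (use an Auerbach basis).
\item Given $S\in\Emb(m,n)$ and $S'\in\Emb(m,n')$, there are isometric embeddings $U,U'$ into some $\ell_p^{N}$ with $US=U'S'$.
\end{enumerate}
Fact (F4) is clear for $p=2$. For $p=\infty$, choose by Hahn--Banach contractions $G,G'$ with $GS=S'$ and $G'S'=S$, and take $U=(\mathrm{Id},G)$, $U'=(G',\mathrm{Id})$. For the other $p$, set $Ue_j=e_j\otimes S'e_i$ for $j$ in the support of $Se_i$, and $U'e_j=Se_i\otimes e_j$ for $j$ in the support of $S'e_i$, and send the remaining unit vectors to new coordinates.

\subsection{The statements. Ramsey factors}
Fix $k\ge1$ and $\la\ge1$. As in \cite{BLLM}, a \emph{$K$-coloring} is a $1$-Lipschitz map into a compact metric space $K$, and $\|T^{-1}\|$ is the least $t$ such that $\Ball(\im T)$ is contained in $t$ times the image under $T$ of the unit ball. We color three families $\OO=\bigcup_n\OO_n$, whose metric is denoted by $d$.
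\begin{enumerate}
\item[(M)] $\OO_n$ consists of the $n\times k$-matrices $a:\ell_p^k\to\ell_p^n$ of rank $k$ with $\|a\|,\|a^{-1}\|\le\la$, with the operator norm.
\item[(G)] $\OO_n=\gr(k,\ell_p^n)$, with the Hausdorff distance between unit balls. Here we set $\la=1$.
\item[(S)] $\OO_n$ consists of the $n\times n$-matrices $a:(\ell_p^n)^*\to\ell_p^n$ of rank $k$ with $\|a\|,\|a^{-1}\|\le\la$, with the operator norm.
\end{enumerate}
A \emph{morphism} from $m$ to $n$ is an element $R$ of $\Emb(m,n)$, except in case (S), where it is a pair $R=(R_0,R_1)$ of them acting by $Ra=R_0aR_1^\tr$. Morphisms map $\OO_m$ isometrically into $\OO_n$.

\begin{definition}
For $a,b$ in $\OO$, or in $\bigcup_n\Con(X,n)$, let
\[
\rho(a,b)=\inf\{d(Sa,Tb):S,T\text{ are morphisms with a common target}\}.
\]
By (F4), $\rho$ is a pseudometric and $\rho(Sa,a)=0$. Let $Q$ be the completion of the metric quotient of $(\OO,\rho)$, and let $\pi:\OO\to Q$ be the canonical map.
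\end{definition}

\subsubsection{Rectangular matrices}
\begin{definition}
Let $n_p(k,m,r,\vep)$ be the least $n$ with the following property. For all normed spaces $X_1,\dots,X_r$ of dimension at most $k$ and all $1$-Lipschitz $f_i:\Con(X_i,n)\to\R$ there is $R\in\Emb(m,n)$ such that
\[
|f_i(RA)-f_i(RB)|\le\rho(A,B)+\vep\qquad\text{for all $i\le r$ and }A,B\in\Con(X_i,m).
\]
\end{definition}

\begin{theorem}[Ramsey numbers of matrices]\label{main}
Let $k,r\ge1$ and $0<\vep\le1/8$. For all $m\ge m_0(p,k,r,\vep)$ the following hold.
\begin{enumerate}[a)]
\item $m^{k/(40\vep)}\le n_\infty(k,m,r,\vep)\le m^{Ck/\vep}$.
\item $m^{1/(11\vep)}\le n_p(k,m,r,\vep)\le m^{C/\vep}$ if $p\neq2,\infty$.
\item $m\le n_2(k,m,r,\vep)\le C\vep^{-2}\log(1/\vep)\,km$.
\end{enumerate}
Moreover, $n_\infty(k,m,r,\vep)\le\big(2^{(C/\vep)^{2k}}\,r\,m^k\big)^{C/\vep}$ for every $m\ge1$.
\end{theorem}

Part c) is Milman's classical argument, included for comparison. Since $\rho$ vanishes on $\Emb(k,m)$, the upper bounds apply to the approximate Ramsey property of $\{\ell_p^n\}_n$. The lower bounds will be proved already for that property, with one real-valued coloring.

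\begin{corollary}\label{sphere}
Let $0<\vep\le1/8$ and $n\ge n_0(\vep)$. Every $1$-Lipschitz real function on the unit sphere of $\ell_\infty^n$ has oscillation at most $\vep$ on the unit sphere of the span of some $m\ge n^{\vep/C}$ disjointly supported non-zero vectors. This fails for $m\ge n^{40\vep}$, even if all isometric copies of $\ell_\infty^m$ are allowed.
\end{corollary}

\subsubsection{Full rank matrices, Grassmannians and square matrices}
\begin{theorem}[Factorization in polynomial dimension]\label{factor}
Let $1\le p\le\infty$, let $\OO$ be one of \textup{(M)}, \textup{(G)}, \textup{(S)}, let $K$ be a compact metric space, and let $0<\vep\le1/8$. Set $\kappa=k$ if $p=\infty$, and $\kappa=1$ otherwise.
\begin{enumerate}[a)]
\item $Q$ is compact.
\item If $m\ge m_0(p,k,\la,K,\vep)$ and $n\ge m^{C\la\kappa/\vep}$, then for every $K$-coloring $c$ of $\OO_n$ there is a morphism $R$ from $m$ to $n$ such that
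\[
d_K(c(Ra),c(Rb))\le\rho(a,b)+\vep\qquad\text{for all }a,b\in\OO_m.
\]
\item There is $D=D(p,k,\la,K,\vep)$ such that, if $m\ge2$ and $n\ge m^D$, then for every $K$-coloring $c$ of $\OO_n$ there are a morphism $R$ from $m$ to $n$ and a $K$-coloring $\widetilde c$ of $Q$ such that
\[
d_K(c(Ra),\widetilde c(\pi(a)))\le\vep\qquad\text{for all }a\in\OO_m.
\]
For $K=[0,1]$ this also holds under the assumptions on $m$ and $n$ in b).
\end{enumerate}
\end{theorem}

\subsubsection{Uniqueness}
The map $\pi$ is itself a $Q$-coloring, and $\pi(Ra)=\pi(a)$. Thus no invariant that identifies two points at positive $\rho$-distance can replace $\pi$ in Theorem \ref{factor}.

The factor used in \cite{BLLM}, which we call $\nu$, is the following. In case (M), $\nu(a)$ is the norm $x\mapsto\|ax\|_p$ on $\F^k$. In case (G) it is the isometry type of $a$. In case (S) one writes $a=B_0B_1^\tr$ with $n\times k$-matrices $B_0,B_1$, and $\nu(a)$ is the pair of norms $(\nu(B_0),\nu(B_1))$, modulo the choice of the factorization. The \emph{extrinsic distance} between $\nu(a)$ and $\nu(b)$ is the infimum of $d(a',b')$ over all $a',b'$ with $\nu(a')=\nu(a)$ and $\nu(b')=\nu(b)$.

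For $p<\infty$ and $A\in\Con(X,n)$, let $\sigma_A$ be the measure on the lines of $X^*$ that gives to a line $l$ the mass $\sum_{a_i\in l}\|a_i\|^p$.

\begin{proposition}\label{identify}
\begin{enumerate}[a)]
\item If $p\neq2,\infty$, then $\rho(A,B)=0$ if and only if $\sigma_A=\sigma_B$.
\item If $p\neq4,6,8,\dots$, then $\rho(a,b)$ is the extrinsic distance between $\nu(a)$ and $\nu(b)$, in each of the cases \textup{(M)}, \textup{(G)}, \textup{(S)}.
\item If $p=4,6,8,\dots$ and $k\ge2$, there are isometric $k$-dimensional subspaces $V,W$ of some $\ell_p^n$ with $\rho(V,W)>0$.
\end{enumerate}
\end{proposition}

By b), Theorem \ref{factor} c) gives the Ramsey statements of the three factorization theorems of \cite{BLLM}, with the same factors and with polynomial $n$. By c), the isometry type is not a Ramsey factor for the remaining values of $p$.

\begin{remark}
We claim sharpness only for rectangular matrices, and only as $m\to\infty$. For general $K$ the exponent $D$ comes from a compactness argument, which does not involve $m$.
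\end{remark}

\section{The proofs: random embeddings and slowly varying colorings}

The upper bounds are deduced from the following special case.

\begin{definition}
An embedding $R\in\Emb(m,n)$ \emph{$\vep$-stabilizes} $f:\Con(X,n)\to\R$ when $|f(RSA)-f(RTA)|\le\vep$ for all $l\le m$, $A\in\Con(X,l)$ and $S,T\in\Emb(l,m)$.
\end{definition}

In Subsections \ref{supnorm} and \ref{finitep} we fix $0<\vep\le1/8$, and $r$ real $1$-Lipschitz functions, each defined on $\Con(X,n)$ for some $X$ of dimension at most $k$.

\subsection{The sup norm}\label{supnorm}
Here $p=\infty$, so $\Con(X,n)=\Ball(X^*)^n$ with the sup metric.

\begin{proposition}\label{stabinf}
If $n\ge\big(2^{(C/\vep)^{2k}}rm^k\big)^{C/\vep}$, then some $R\in\Emb(m,n)$ $\vep$-stabilizes all $r$ functions. If $k=1$, the columns of $R$ can be taken disjointly supported.
\end{proposition}

\begin{proof}
Set $L=\lceil6/\vep\rceil$, $\de=1/L$ and $N=(3L)^{2k}$. For $A\in\Con(X,m)$, let $P_A=\{uA:u\in\Ball(\ell_1^m)\}$ be the absolutely convex hull of the rows of $A$. By Carath\'eodory's Theorem, each point of $P_A$ is given by some $u$ with at most $2k+1$ non-zero entries. So by (F2) there is a set $\mathcal U\subseteq\Ball(\ell_1^m)$, containing every $e_i$ and of size $\Delta\le2m^{3k}N^3$, such that
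\begin{equation}\label{dense}
\{uA:u\in\mathcal U\}\text{ is $\de$-dense in }P_A\text{ whenever }\dim X\le k\text{ and }A\in\Con(X,m).
\end{equation}
If $k=1$, multiples of unit vectors suffice. Let $J$ be the least integer with $2^J\ge16r2^N\Delta^N$, and set
\[
\theta=\frac1{32r2^N},\qquad\beta=\frac1{JN\Delta},\qquad q=\frac{\theta\beta}{4N}.
\]
Since $J\le7rN\Delta$, we have $q^{-1}\le(2^Nrm^k)^C$. The hypothesis on $n$ therefore gives $n\ge\Delta q^{-L}\log(4m)$.

Choose, all independently, levels $\ell_j$ as in \S\ref{levels}, uniform $u_j\in\mathcal U$, and uniform labels $\iota_j\in[N]$, for $j\le n$. Let $R$ be the matrix with rows $\de\ell_ju_j$. The probability that some $e_i$ is not a row of $R$ is at most $m\exp(-nq^L/\Delta)\le1/4$. So $R\in\Emb(m,n)$ with probability at least $3/4$.

\begin{claim}
Let $f:\Con(X,n)\to\R$ be one of the functions. With probability at least $1-1/(4r)$, we have $|f(RA)-f(RB)|\le6\de$ for all $A,B\in\Con(X,m)$ with $P_A=P_B$.
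\end{claim}

\begin{proof}[Proof of Claim]
Fix a $\de$-net $\{x_1,\dots,x_N\}$ of $\Ball(X^*)$. For each non-empty $\Gamma\subseteq[N]$, consider the alphabet $\Sigma$ of \S\ref{levels}, and represent the letter $(t,s)$ by the point $\de tx_s$. Then $f$ is defined on $\Sigma^n$. Let $M_\Gamma$ be a median of $f$ for $\mu_\Gamma^n$, and set $F_\Gamma^+=\{f\ge M_\Gamma\}$ and $F_\Gamma^-=\{f\le M_\Gamma\}$.

For each map $w:\Gamma\to\mathcal U$, define a partial function $\xi_w$ by declaring $\xi_w(j)=s$ when $\iota_j=s\in\Gamma$ and $u_j=w(s)$. It is $J\beta$-random and independent of $\ell$. In Proposition \ref{capture} the exceptional set of $\ell$'s does not depend on $w$. Hence, outside an event of probability at most
\[
2\cdot2^N\big(2\theta+\Delta^N2^{-J}\big)\le\frac1{4r},
\]
the pair $(\ell,\xi_w)$ captures both $F_\Gamma^+$ and $F_\Gamma^-$, for all $\Gamma$ and all $w$. Assume that this is the case.

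Given $A$, let $\Gamma=\{s:\operatorname{dist}(x_s,P_A)\le\de\}$, a set that depends only on $P_A$. By \eqref{dense} there is $w:\Gamma\to\mathcal U$ with $\|w(s)A-x_s\|\le2\de$ for all $s\in\Gamma$. Set $s_j=\xi_w(j)$ if this is defined. Otherwise choose $s_j$ with $\|u_jA-x_{s_j}\|\le\de$; then $s_j\in\Gamma$, because $u_jA\in P_A$. In both cases $\|u_jA-x_{s_j}\|\le2\de$. As $(s_j)_j$ extends $\xi_w$, each of $F_\Gamma^+$ and $F_\Gamma^-$ contains a word $((t_j,s_j))_j$ with $|t_j-\ell_j|\le1$. The $j$-th row of $RA$ is $\de\ell_ju_jA$, and
\[
\|\de\ell_ju_jA-\de t_jx_{s_j}\|\le\de\ell_j\cdot2\de+\de\le3\de.
\]
So $RA$ is within $3\de$ of both sets, and $|f(RA)-M_\Gamma|\le3\de$.
\end{proof}

With positive probability, $R$ is an isometric embedding and the conclusion of the claim holds for all $r$ functions. This finishes the proof, since $P_{SA}=P_A=P_{TA}$ for isometric embeddings $S,T$, by (F1).
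\end{proof}

\subsection{The $p$-norms, $p<\infty$}\label{finitep}
Let $G_n$ be the group of $n\times n$ permutation matrices whose non-zero entries are replaced by unimodular scalars, with its Haar probability. For two vectors, or two operators defined on $X$, let $d_G(Y,Y')$ be the infimum of $\|gY-Y'\|$ over all $n$ and all $g\in G_n$, where $Y$ and $Y'$ are padded with zero rows. This is a pseudometric. If $Y$ and $Y'$ have at most $n/2$ rows each, the infimum is attained in $G_n$.

\begin{lemma}[Spreading vectors]\label{spread}
Let $0<\de\le1$ and $m\ge m_0(p,\de)$. There is a unit vector $v\in\ell_p^h$, with $h\le2m^{48/\de}$ and $\|v\|_\infty^p\le m^{-2}$, such that $d_G(\alpha\otimes v,v)\le\de$ for every unit vector $\alpha\in\ell_p^m$.
\end{lemma}

\begin{proof}
Set $H=16\de^{-1}\log m$. Let $\gamma(s)$ be the positive multiple of $(H-|s-2H|)^+$ of norm one in $L_p(\R)$. Then $\|\gamma'\|_p=(p+1)^{1/p}/H\le2/H$ and $\|\gamma\|_\infty^p=(p+1)/(2H)$. The function $\varphi(t)=t^{-1/p}\gamma(\log t)$ has norm one in $L_p(0,\infty)$, and it is supported in $[e^H,e^{3H}]$. Define
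\[
v_j=\Big(\int_{j-1}^j\varphi^p\Big)^{1/p}\qquad\text{for }j\le h:=\lceil e^{3H}\rceil.
\]
For large $m$, the unit vector $v$ satisfies the bounds on $h$ and $\|v\|_\infty$. Identify $v$ with a step function. As $v_j$ is a value of $\varphi$ on $[j-1,j]$, we have
\[
\|v-\varphi\|_p\le\|\varphi'\|_p\le e^{-H}(\|\gamma'\|_p+1)\le2e^{-H}.
\]

For an integer $1\le b\le m^2$, let $E_b$ be the isometry $(E_b\psi)(t)=b^{-1/p}\psi(t/b)$ of $L_p(0,\infty)$, and let $u_b=b^{-1/p}(1,\dots,1)\in\ell_p^b$. Then $E_bv$ is a rearrangement of $u_b\otimes v$, and
\[
\|E_b\varphi-\varphi\|_p=\|\gamma(\cdot-\log b)-\gamma\|_p\le2(\log b)/H\le\de/4.
\]
Consequently $d_G(u_b\otimes v,v)\le\de/4+4e^{-H}\le\de/3$.

Now let $\alpha$ be a unit vector; we may assume $\alpha_i\ge0$. Set $b=m^2$, choose integers $b_i\ge0$ with sum $b$ and $|b_i/b-\alpha_i^p|\le1/b$, and let $\alpha_i'=(b_i/b)^{1/p}$. Then $\|\alpha-\alpha'\|_p^p\le\sum_i|\alpha_i^p-b_i/b|\le1/m$. The vector $\alpha'\otimes v=\bigoplus_i\alpha_i'v$ is at $d_G$-distance at most $\de/3$ from $\bigoplus_{b_i>0}\alpha_i'u_{b_i}\otimes v=u_b\otimes v$. So $d_G(\alpha\otimes v,v)\le m^{-1/p}+2\de/3\le\de$.
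\end{proof}

The next lemma is a weighted form of Maurey's inequality \cite{Ma}.

\begin{lemma}\label{maurey}
Let $f:\Con(X,n)\to\R$ be $1$-Lipschitz, let $Y\in\Con(X,n)$ have rows $y_j$, and let $M(Y)$ be the least median of $g\mapsto f(gY)$ on $G_n$. Then
\[
\PP\big(|f(gY)-M(Y)|>\de\big)\le4\exp\Big(-\frac{(\de/2)^{2p}}{32\sum_j\|y_j\|^{2p}}\Big).
\]
\end{lemma}

\begin{proof}
Set $w_j=\|y_j\|^p$ and $s=\sum_jw_j^2$, and assume that $(w_j)_j$ is non-increasing. Let $d_w(g,g')$ be the sum of the $w_j$ with $ge_j\neq g'e_j$. By (F3), $\|gY-g'Y\|\le2d_w(g,g')^{1/p}$. Let $F$ be one of the sets $\{f(gY)\ge M(Y)\}$ and $\{f(gY)\le M(Y)\}$, and let $\Psi(g)=d_w(g,F)$.

Reveal $ge_1,ge_2,\dots$ in turn. Given the first $j-1$ columns, any two choices of the $j$-th can be coupled so that at most one later column differs. Hence the martingale differences of $\Psi$ are bounded by $2w_j$. By Azuma's inequality, each of the events $\Psi\ge\E\Psi+t/2$ and $\Psi\le\E\Psi-t/2$ has probability at most $\exp(-t^2/32s)$. Since $\PP(\Psi=0)\ge1/2$, either $\E\Psi\le t/2$ or $2\exp(-t^2/32s)\ge1$. In both cases $\PP(\Psi\ge t)\le2\exp(-t^2/32s)$. Take $t=(\de/2)^p$.
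\end{proof}

\begin{proposition}\label{stabp}
Let $m\ge m_0(p,k,r,\vep)$. Suppose that $p\neq2,\infty$ and $n\ge m^{C/\vep}$, or that $p=2$ and $n\ge C\vep^{-2}\log(1/\vep)km$. Then some $R\in\Emb(m,n)$ $\vep$-stabilizes all $r$ functions.
\end{proposition}

\begin{proof}
Set $\de=\vep/8$. Suppose that $p\neq2$. Take $v$ and $h$ from Lemma \ref{spread}; we may assume $n\ge2mh$. Let $Rx=g(x\otimes v)$, with $g$ random in $G_n$. By (F3), for $A\in\Con(X,m)$ the rows $y_j$ of $A\otimes v$ satisfy $\sum_j\|y_j\|^{2p}\le k^pm^{-2}$. So Lemma \ref{maurey} gives a failure probability at most $4\exp(-\eta m^2)$, where $\eta>0$ depends only on $p,k,\de$. On the other hand $\Con(X,m)$ has a $\de$-net of size at most $(3/\de)^{2km}$, and $M$ is $1$-Lipschitz. Thus, for large $m$, there is $g$ such that for each of the $r$ functions,
\[
|f(RA)-M(A\otimes v)|\le3\de\qquad\text{for all }A\in\Con(X,m).
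\]
Let $A\in\Con(X,l)$ and $S\in\Emb(l,m)$. By (F1), $SA\otimes v$ consists of the disjoint blocks $x\mapsto a_i(x)\,Se_i\otimes v$. Applying Lemma \ref{spread} to each block gives $d_G(SA\otimes v,A\otimes v)\le\de\|A\|\le\de$. As $M$ is $G_n$-invariant, $|M(SA\otimes v)-M(TA\otimes v)|\le2\de$ for all $S,T\in\Emb(l,m)$. So $R$ $8\de$-stabilizes $f$.

If $p=2$, let $R$ consist of the first $m$ columns of a Haar random element of $SO(n)$ or $SU(n)$. On these groups, a function that is $1$-Lipschitz for the Hilbert--Schmidt norm deviates from its mean by more than $\de$ with probability at most $2\exp(-n\de^2/C)$ \cite{GM,Me}. The same net gives $R$ with $|f(RA)-\E f(RA)|\le3\de$ for all $A$ and all $r$ functions. Finally, $RS$ and $RT$ have the same distribution.
\end{proof}

\subsection{From stabilization to factorization}
We first show that $\rho$ can be computed in small dimension.

\begin{lemma}\label{reduce}
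Let $\eta>0$ and $m\ge m_0(k,\la,\eta)$. For all $a,b$ in $\OO_m$, or in $\Con(X,m)$ with $\dim X\le k$, there are morphisms $S,T$ from $m$ to $3m$ with $d(Sa,Tb)\le\rho(a,b)+\eta$. For $p=2,\infty$ no restriction on $m$ is needed.
\end{lemma}

\begin{proof}
Fix a small $\de>0$. We use the following.

\begin{claim}
Let $S,T\in\Emb(m,N)$, and let $H\subseteq\ell_p^N$ have dimension at most $2k$. If $p\in\{2,\infty\}$ or $m\ge(3/\de)^{4k}$, there is a linear map $\Pi:\ell_p^N\to\ell_p^{3m}$ such that $\Pi S$ and $\Pi T$ are isometric and $\|\Pi|_H\|\le(1-\de)^{-1}$.
\end{claim}

\begin{proof}[Proof of Claim]
For $p=2$, project orthogonally onto $\im S+\im T$. For $p=\infty$, keep at most $2m$ coordinates, at which the vectors $Se_i$ and $Te_i$ attain their norms. Otherwise, consider the equations $\sum_jw_j|x_j|^p=1$, where $x$ runs over the $Se_i$, the $Te_i$ and a $\de$-net of the sphere of $H$. There are at most $3m$ equations, and $w_j=1$ is a solution. By Carath\'eodory's Theorem for cones there is a non-negative solution with at most $3m$ non-zero entries. Let $\Pi x=(w_j^{1/p}x_j)_{w_j>0}$, and use (F1).
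\end{proof}

Start with morphisms $S,T$ that almost attain $\rho(a,b)$, and compose them with $\Pi$. For rectangular matrices take $H=\im(Sa-Tb)$, and in case (G) take $H=Sa+Tb$. The distance grows at most by the factor $(1-\de)^{-1}$. In case (S) set $Z=Sa-Tb$, and choose $\Pi_0$ for $S_0,T_0,\im Z$ and $\Pi_1$ for $S_1,T_1,\im Z^\tr$. Then $\|\Pi_0Z\Pi_1^\tr\|\le(1-\de)^{-2}\|Z\|$. Since $\rho\le2\la$, the lemma follows.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{main}]
By Propositions \ref{stabinf} and \ref{stabp}, some $R'\in\Emb(3m,n)$ $\vep/3$-stabilizes all the $f_i$. Let $R$ be its restriction to the first $m$ coordinates. Given $A$ and $B$, take $S,T$ from Lemma \ref{reduce} with $\eta=\vep/3$. Then
\[
|f_i(RA)-f_i(RB)|\le\tfrac{2\vep}3+|f_i(R'SA)-f_i(R'TB)|\le\rho(A,B)+\vep.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{factor}]
We parametrize $\OO$ by contractions. By compactness of the Banach--Mazur compactum, there is a finite set $\mathcal X$ of normed spaces such that every $k$-dimensional $V$ admits an isomorphism $B:X\to V$ with $X\in\mathcal X$, $\|B\|\le1$ and $\|B^{-1}\|\le2$. We define finitely many spaces $Y$, of dimension at most $2k$, and partial maps $\Phi_Y$ from $\Con(Y,n)$ to $\OO_n$.
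\begin{enumerate}
\item[(M)] $Y=\ell_p^k$ and $\Phi_Y(T)=\la T$, whenever this lies in $\OO_n$.
\item[(G)] $Y\in\mathcal X$ and $\Phi_Y(T)=\im T$, whenever $\|Tx\|\ge\|x\|/2$ for all $x$.
\item[(S)] $Y=X\oplus_pX^*$ with $X\in\mathcal X$, and $\Phi_Y(T)=2\la T_0T_1^\tr$, whenever this lies in $\OO_n$. Here $T_0$ and $T_1$ are the restrictions of $T$ to the two summands.
\end{enumerate}
Each $\Phi_Y$ is $4\la$-Lipschitz. In case (S), set $\bar m=2m$, set $\bar S=S_0\oplus S_1$ for a morphism $S$, and for $R\in\Emb(\bar m,n)$ let $R^\flat$ be the pair of restrictions of $R$ to the two halves of the coordinates. In the other cases set $\bar m=m$, $\bar S=S$ and $R^\flat=R$.

Call $A\in\Con(Y,\bar m)$ a \emph{lift} of $a\in\OO_m$ if $\Phi_Y(RA)=R^\flat a$ for every isometric embedding $R$. In that case $\bar SA$ is a lift of $Sa$. Lifts exist. In case (M) take $a/\la$. In case (G) take $B:X\to a$ as above. In case (S) take $B:X\to\im a$ as above and $A=B\oplus B_1$, where $B_1^\tr=B^{-1}a/(2\la)$.

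{\it a)}: If $A,A'$ are lifts of $a,a'$ on the same $Y$, then $\rho(a,a')\le4\la\rho(A,A')$. So it suffices to see that $\bigcup_m\Con(Y,m)$ is totally bounded for $\rho$. Replace each non-zero row $a_i$ of $A$ by $\|a_i\|\phi$, where $\phi$ is a nearest point to $a_i/\|a_i\|$ in a fixed finite $\de$-net of the sphere of $Y^*$. By (F3) this moves $A$ by at most $2k\de$. By (F1) the new matrix is $SA_0$, where $S$ is isometric and $A_0$ has at most one row for each $\phi$. These matrices $A_0$ form a bounded subset of a finite dimensional space.

{\it b)}: For each $Y$ and each $z$ in a finite $\vep/16$-net of $K$, extend $T\mapsto d_K(c(\Phi_Y(T)),z)/(4\la)$ to a $1$-Lipschitz real function on $\Con(Y,n)$. The number of these functions does not depend on $m$. By Propositions \ref{stabinf} and \ref{stabp}, some $R'\in\Emb(3\bar m,n)$ $\vep/(32\la)$-stabilizes all of them. Applying this to a lift of $a\in\OO_m$, we get
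\[
d_K\big(c(R'^\flat Sa),c(R'^\flat Ta)\big)\le\vep/4
\]
for all morphisms $S,T$ from $m$ to $3m$. Let $R$ be the restriction of $R'^\flat$ to the first $m$ coordinates, and conclude as in the previous proof, using Lemma \ref{reduce} with $\eta=\vep/2$.

{\it c)}: For $K=[0,1]$, take $R$ from {\it b)} and set $\widetilde c(x)=\min\{1,\inf_{a\in\OO_m}(c(Ra)+\rho(x,\pi(a)))\}$. For general $K$ we use the following.

\begin{claim}
There is $0<\de\le1/8$ with this property. Suppose that $\mathcal R\subseteq Q\times K$ has $\de$-dense projection to $Q$, and that $d_K(y,y')\le\rho(x,x')+\de$ for all $(x,y),(x',y')\in\mathcal R$. Then some $K$-coloring $\widetilde c$ of $Q$ satisfies $d_K(y,\widetilde c(x))\le\vep$ for all $(x,y)\in\mathcal R$.
\end{claim}

\begin{proof}[Proof of Claim]
Otherwise, take counterexamples with $\de\to0$. A subsequence of their closures converges in the Hausdorff metric. The limit is the graph of a $1$-Lipschitz map $Q\to K$, and this map works for all late terms of the subsequence.
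\end{proof}

By {\it a)}, there is $m_1$ such that $\pi(\OO_m)$ is $\de$-dense in $Q$ for $m\ge m_1$; we take $m_1$ so large that {\it b)} applies with error $\de$. Use {\it b)} with $m'=\max\{m,m_1\}$, apply the claim to $\{(\pi(a),c(Ra)):a\in\OO_{m'}\}$, and restrict $R$ to $m$ coordinates. The required dimension is $(m')^{C\la\kappa/\de}$, which is at most $m^D$ for a suitable $D$.
\end{proof}

\subsection{The lower bounds}
Fix $k$ and $0<\vep\le1/8$; the symbol $o(1)$ refers to $m\to\infty$. In each case we find a $1$-Lipschitz function on $\Con(\ell_p^k,n)$ whose oscillation on $R\cdot\Emb(k,m)$ exceeds $\vep$ for every $R\in\Emb(m,n)$.

\begin{proof}[Proof of the lower bound in Theorem \ref{main} b)]
Suppose first that $k=1$ and $m\le n\le m^{1/(10\vep)}$. Set $\omega_j=1-\log j/(2\log n)$, and consider the Lorentz norm $f(x)=\|(\omega_jx_j^*)_j\|_p$, where $x^*$ is the decreasing rearrangement of $|x|$. Then $\|x\|_p/2\le f(x)\le\|x\|_p$.

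Let $v_1,\dots,v_m$ be the columns of $R$, and let $x=m^{-1/p}\sum_iv_i$. Write $v_{ij}=(v_i)_j^*$, so that $v_{ij}^p\le1/j$. Order the pairs $(i,j)$ with $v_{ij}\neq0$ by decreasing $v_{ij}$, breaking ties first by increasing $j$. If $(i,j)$ is the $l$-th pair with second coordinate $j$, its position in this order is at least $lj$. The pairs with $l<\sqrt m$ contribute at most $\sqrt m(1+\log n)=o(m)$ to $\sum v_{ij}^p$. Every other pair receives, in the computation of $f(x)$, a weight at most $\omega_j-\eta\le(1-\eta)\omega_j$, where $\eta=\log m/(4\log n)\ge5\vep/2$. Hence
\[
f(x)\le(1-\eta)\max_if(v_i)+o(1)\le\max_if(v_i)-5\vep/4+o(1).
\]
For general $k$, apply $f$ to the first column. Every unit vector supported on the first $m-k+1$ coordinates is the first column of an element of $\Emb(k,m)$. So $n_p(k,m,r,\vep)>(m-k+1)^{1/(10\vep)}$ for large $m$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{main} a)]
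Suppose that $m\le n\le m^{k/(40\vep)}$. Set $z=\lfloor\sqrt m\rfloor$, $\tau=2z^{-k/2}$, $\eta=m^{-1/4}$ and $s=(1/k,\dots,1/k)\in\ell_1^k$. Let $N_t(Y)$ be the number of rows $y_j$ of $Y$ with $\|y_j-s\|_1\le t$, and define
\[
\varphi(x)=\frac{\log(1+x/\tau)}{\log(1+n/\tau)},\qquad f(Y)=\int_0^{1/4}\varphi(N_t(Y))\,dt.
\]
The function $\varphi$ is increasing and concave, and maps $[0,n]$ onto $[0,1]$. Since $N_t(Y')\le N_{t+\|Y-Y'\|}(Y)$, the function $f$ is $1$-Lipschitz. For $x\ge1$, using $\log(1/\tau)=(k/4+o(1))\log m$ and $\vep\le1/8$,
\begin{equation}\label{gain}
\varphi(x)-\varphi(\tau x)\ge\frac{\log(1/(2\tau))}{\log(1+n/\tau)}\ge\frac{40}9\vep-o(1).
\end{equation}

Let $R\in\Emb(m,n)$ have rows $u_j$. After multiplying its columns by unimodular scalars, we may assume that every $e_i$ is a row of $R$. Choose uniformly at random distinct indices $i_0$ and $i(l,b)$ in $[m]$, for $l\le k$ and $b\le z$, and let $Z$ be the set of all of them. We define two kinds of elements of $\Emb(k,m)$, whose unspecified rows are zero. The matrix $B$ has $s$ in row $i_0$, and $e_l$ in each row $i(l,b)$. For $\mathbf b\in[z]^k$, the matrix $A_{\mathbf b}$ has $e_l$ in row $i(l,b_l)$. Note that $N_0(RB)\ge1$.

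Set $Z_{\mathbf b}=\{i(l,b_l):l\le k\}$ and $J(\mathbf b,t)=\{j:\|u_jA_{\mathbf b}-s\|_1\le t\}$. Call $j$ \emph{clean} for $\mathbf b$ if $\sum_{i\in Z\setminus Z_{\mathbf b}}|u_j(i)|\le\eta$. Call $(\mathbf b,t)$ \emph{bad} if more than half of the elements of $J(\mathbf b,t)$ are not clean for $\mathbf b$. Conditionally on $A_{\mathbf b}$, each of these sums has expectation at most $kz/(m-k)$. Using Markov's inequality twice, we see that $(\mathbf b,t)$ is bad with probability at most $2kz/(\eta(m-k))=o(1)$.

\begin{claim}
For $0\le t\le1/4$, the sum of $N_t(RA_{\mathbf b})$ over those $\mathbf b$ for which $(\mathbf b,t)$ is not bad is at most $2z^{k/2}N_{t+\eta}(RB)$.
\end{claim}

\begin{proof}[Proof of Claim]
Let $j\in J(\mathbf b,t)$ be clean for $\mathbf b$. Then $\|u_jB-s\|_1\le t+\eta$. Moreover $|u_j(i(l,b_l))|\ge1/(2k)>\eta$ for at least $k/2$ values of $l$. Every $\mathbf b'$ for which $j$ is clean must agree with $\mathbf b$ at these values. So $j$ is clean for at most $z^{k/2}$ sequences.
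\end{proof}

Let $\chi(t)$ be the proportion of those $\mathbf b$ for which $(\mathbf b,t)$ is bad. By the claim, Jensen's inequality and \eqref{gain},
\[
z^{-k}\sum_{\mathbf b}\varphi(N_t(RA_{\mathbf b}))\le\chi(t)+\varphi(\tau N_{t+\eta}(RB))\le\chi(t)+\varphi(N_{t+\eta}(RB))-\tfrac{40}9\vep+o(1).
\]
Integrating over $t\in[0,1/4]$ and taking expectations, we obtain
\[
\E\Big(f(RB)-z^{-k}\sum_{\mathbf b}f(RA_{\mathbf b})\Big)\ge\tfrac{10}9\vep-o(1).
\]
The error term does not depend on $R$, so the right-hand side exceeds $\vep$ for large $m$.
\end{proof}

Corollary \ref{sphere} is the case $k=1$ of this proof and of Proposition \ref{stabinf}, applied to a $1$-Lipschitz extension of the function to the unit ball.

\appendix
\section{Explicit description of the factors}

Parts a) and b) of Proposition \ref{identify} are finite versions of the equimeasurability arguments of Plotkin, Rudin and Lusky. The failure of homogeneity for even $p$, which underlies part c), is also well known. See \cite{FLMT} for both. We give short direct proofs.

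\begin{proof}[Proof of Proposition \ref{identify}]
{\it a)}: Suppose that $\sigma_A=\sigma_B$. Let $A_0$ have, on each line $l$ of positive mass, one row of norm $\sigma_A(l)^{1/p}$. By (F1), $A$ and $B$ are both obtained from $A_0$ by isometric embeddings. So $SA=TB$ for some isometric embeddings $S,T$, by (F4).

Conversely, suppose that $\rho(A,B)=0$, and fix a line $l$. For $t>0$ set $\phi(y)=(\|y\|-t\operatorname{dist}(y,l))^+$ and $h(A)=\|(\phi(a_i))_i\|_p$. By (F1), $h$ is invariant under isometric embeddings, and by (F3) it is Lipschitz uniformly in the number of rows. Hence $h(A)=h(B)$. For large $t$ this reads $\sigma_A(l)=\sigma_B(l)$.

{\it b)}: We first show that if $\|Ax\|_p=\|Bx\|_p$ for all $x$, then $SA=TB$ for some isometric embeddings $S,T$. For $p=2,\infty$ the proof of (F4) applies. For the other $p$, choose a unit functional $\phi_l$ on each of the relevant lines. Then $\sum_l(\sigma_A(l)-\sigma_B(l))|\phi_l(x)|^p=0$ for all $x$. Near a point that lies in $\ker\phi_l$ and in no other kernel, $|\phi_l|^p$ is not smooth, because $p$ is not even, while the other terms are smooth. So $\sigma_A=\sigma_B$, and the proof of {\it a)} gives $S$ and $T$.

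Apply this to the matrices themselves in case (M), to corresponding bases in case (G), and to each of the two factors in case (S). It follows that $\nu(a)=\nu(a')$ implies $Sa=Ta'$ for some morphisms $S,T$. Therefore $\rho(a,b)\le d(a',b')$ whenever $\nu(a')=\nu(a)$ and $\nu(b')=\nu(b)$. The reverse inequality between $\rho$ and the extrinsic distance holds because morphisms preserve $\nu$.

{\it c)}: The function $\|x\|_2^p$ on $\F^k$ is a multiple of the average of $|\langle x,u\rangle|^p$ over the Euclidean sphere. As $p$ is even, these functions lie in a finite dimensional space of polynomials. So Carath\'eodory's Theorem gives an isometric embedding $A:\ell_2^k\to\ell_p^N$. Since $k\ge2$, there is an isometry $U$ of $\ell_2^k$ such that some non-zero row of $AU$ is proportional to no row of $A$. Then $Bx=2^{-1/p}(Ax,AUx)$ is also isometric, and $\sigma_B$ has more atoms than $\sigma_A$.

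Let $V=\im A$ and $W=\im B$, and suppose that $d(S_jV,T_jW)\to0$ for some morphisms $S_j,T_j$. Approximating the columns of $T_jB$, we find a bounded sequence of $k\times k$-matrices $\Theta_j$ with $\|S_jA\Theta_j-T_jB\|\to0$. A limit point $\Theta$ of this sequence satisfies $\rho(A\Theta,B)=0$. This contradicts {\it a)}, because $\sigma_{A\Theta}$ has no more atoms than $\sigma_A$.
\end{proof}

\end{document}
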